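\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\fd}{{\mathfrak{d}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\noindent {\it Proof}.\,\,\,}
\newcommand{\ep}{\hfill$\Box$ \vskip 0.08in}
\newcommand{\step}[1]{\vskip 0.06in\noindent{\bf Step #1.}}

\newtheorem{proposition}{Proposition}[section]
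\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Riesz transform and atomic characterizations of Hardy spaces associated to divergence form elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Let $L=-\dv A\nabla$ be an elliptic operator on $\RR^n$ with bounded measurable coefficients, and let $H^1_L$ be the Hardy space of Hofmann and Mayboroda. We prove that $\|f\|_{H^1_L}\approx\|f\|_1+\|\nabla L^{-1/2}f\|_1$ in every dimension when $A$ is real or has small imaginary part. No symmetry or smoothness is assumed.

For arbitrary complex $A$ we decompose $H^1_L$ into bounded, compactly supported atoms, and we lower the required order of cancellation from $M>n/4$ to the optimal $M\ge(n-2)/4$. We also show that for $n\ge3$ the natural map from $H^1_L$ to $L^1$ need not be injective.
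\end{abstract}

\section{Introduction and statement of main results}

The Hardy space $H^1(\RR^n)$ originates in the work of Stein and Weiss \cite{SW} on systems of conjugate harmonic functions. Its oldest description is by means of the Riesz transform (see also \cite{FS}):
\begin{equation}\label{classical}
\|f\|_{H^1}\approx\|f\|_1+\|\nabla(-\Delta)^{-1/2}f\|_1 .
\end{equation}
The classical proof uses the subharmonicity of $|\nabla u|^p$, for harmonic $u$ and some $p<1$. This property is lost when the coefficients of the equation are only measurable.

Let $A$ be a measurable $n\times n$ complex matrix function on $\RR^n$ such that
\begin{equation}\label{ell}
\lambda|\xi|^2\le\operatorname{Re}A\xi\cdot\bar\xi,\qquad |A\xi\cdot\bar\zeta|\le\Lambda|\xi||\zeta|,\qquad \xi,\zeta\in\CC^n,
\end{equation}
where $0<\lambda\le\Lambda<\infty$. Put $L=-\dv A\nabla$. The Riesz transform $R=\nabla L^{-1/2}$ is bounded on $L^2$ by \cite{Kato}. For $f\in L^2$ let
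\begin{align*}
S_hf(x)&=\Bigl(\iint_{|x-y|<t}|t^2Le^{-t^2L}f(y)|^2\,\frac{dy\,dt}{t^{n+1}}\Bigr)^{1/2},\\
\cN_hf(x)&=\sup_{|x-y|<t}\Bigl(\fint_{B(y,t)}|e^{-t^2L}f|^2\Bigr)^{1/2},
\end{align*}
and define $\cN_P$ in the same way as $\cN_h$, with $e^{-t\sqrt L}$ in place of $e^{-t^2L}$. For $1\le p\le2$ let $\HH^p_L=\{f\in L^2: S_hf\in L^p\}$, normed by $\|S_hf\|_p$, and let $H^p_L$ be its completion. Let $p_L$ be the infimum of those $p\ge1$ for which $e^{-tL}$ is uniformly bounded on $L^p$. Then $p_L=1$ if $n\le2$, and $p_L<2n/(n+2)$ if $n\ge3$ \cite{A2}.

The main theorem of Hofmann and Mayboroda \cite[Theorem 1.1]{HM}, as corrected in \cite{HMc}, characterizes $H^1_L$ by square functions, by $\cN_h$ and $\cN_P$, and by molecules in the range of $L^M$, $M>n/4$. They also proved that $R$ maps $H^1_L$ to $L^1$, and asked whether $L^1$ bounds for $Rf$ imply membership in $H^1_L$. The best result we know of in this direction is due to Hofmann, Mayboroda and McIntosh \cite{HMM} (see also \cite{AE}):
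\begin{equation}\label{hmm}
\|f\|_{H^1_L}\approx\|Rf\|_{H^1}\qquad\text{if }\ n(1-1/p_L)<1 .
\end{equation}
The hypothesis holds for real $A$, and for all $A$ if $n\le4$. However, (\ref{hmm}) requires $Rf$ to lie in a Hardy space already. As pointed out in \cite{HMM}, analogues of (\ref{classical}) itself were available for lower order perturbations of the Laplacian; see \cite{He} for a recent result on Dunkl--Schr\"odinger operators. To our knowledge the following theorem is new even for real symmetric matrices.

\begin{theorem}\label{tR}
There is $\eps_0=\eps_0(n,\lambda,\Lambda)>0$ with the following property. Suppose that $A$ satisfies (\ref{ell}) and that its entrywise imaginary part satisfies $\|\operatorname{Im}A\|_\infty\le\eps_0$. Then $f\in L^2$ belongs to $\HH^1_L$ if and only if $f$ and $\nabla L^{-1/2}f$ are integrable, and
\begin{equation}\label{main}
\|f\|_{H^1_L}\approx\|f\|_1+\|\nabla L^{-1/2}f\|_1,
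\end{equation}
with constants depending only on $n,\lambda,\Lambda$.
\end{theorem}

For these operators $H^1_L=H^1$. The Hahn--Banach theorem, applied to the embedding $f\mapsto(f,Rf)$ of $H^1$ into $L^1$, therefore gives a Fefferman--Stein decomposition.

\begin{corollary}
Under the hypotheses of Theorem \ref{tR}, every $b\in BMO$ can be written, modulo constants, as $b=b_0+R^*b_1$ with $\|b_0\|_\infty+\|b_1\|_\infty\le C\|b\|_{BMO}$.
\end{corollary}

Our second goal is to sharpen the molecular part of \cite[Theorem 1.1]{HM} for all complex $A$. For an open cube $Q$ and $M\in\NN=\{1,2,\dots\}$, let $\cP_M(Q)$ be the space of $h\in L^2(Q)$ such that $(L^*)^kh\in W^{1,2}_{loc}(Q)$ for $0\le k<M$, and $(L^*)^Mh=0$ in $Q$. For $2\le q\le\infty$, a \emph{$(q,M)$-atom} is a function $a$ which vanishes outside some cube $Q$ and satisfies
\[
\|a\|_q\le|Q|^{1/q-1},\qquad \int_Q a\bar h=0\quad\text{for all }h\in\cP_M(Q).
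\]

\begin{theorem}\label{tA}
Let $A$ be any matrix satisfying (\ref{ell}), and let $M\in\NN$ satisfy $2M>n(1-1/p_L)$. This is the case whenever $M\ge(n-2)/4$. Then for $2\le q\le\infty$ the $(q,M)$-atoms form a bounded subset of $\HH^1_L$, and for every $f\in H^1_L$
\[
\|f\|_{H^1_L}\approx\inf\Bigl\{\sum|c_j| :\ f=\sum c_ja_j\ \text{ in }H^1_L,\ \ a_j\text{ are $(q,M)$-atoms}\Bigr\}.
\]
\end{theorem}

Compactly supported atoms adapted to $L$ were obtained for self-adjoint $L$ in \cite{HLMMY,AMM}, by means of finite propagation speed. Bounded ones were obtained in \cite{SY} when Gaussian estimates hold as well. We use neither property. Cancellation against polyharmonic functions was introduced, on manifolds, by Mauceri, Meda and Vallarino \cite{MMV}.

The last theorem marks the limits of the theory for general complex coefficients.

\begin{theorem}\label{tC}
In each of the following cases there is a matrix $A$ satisfying (\ref{ell}), for some $\lambda,\Lambda$, with the stated property.
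\begin{enumerate}
\item[(i)] If $M\in\NN$ and $M<(n-2)/4$, some $(\infty,M)$-atom does not belong to $\HH^1_L$.
\item[(ii)] If $n\ge5$, some $f\in L^2\setminus\HH^1_L$ has $Rf\in H^1$.
\item[(iii)] If $n\ge3$ and $1\le p<2n/(n+2)$, some Cauchy sequence in $\HH^p_L$ tends to zero in $L^p$ but not in $\HH^p_L$.
\end{enumerate}
\end{theorem}

Thus the bound $M\ge(n-2)/4$ is optimal, and the equivalence in (\ref{hmm}) holds for all $L$ exactly when $n\le4$. Part (iii) says that the natural map $H^p_L\to L^p$ need not be injective. This answers, in the negative, a question of Auscher, McIntosh and Morris \cite{AMM}, who proved injectivity for $2n/(n+2)\le p\le2$. It also confirms the suspicion, voiced in \cite{HMc}, that $H^1_L$ cannot always be identified with the space of molecular sums converging merely in $L^1$.

We have not been able to decide whether (\ref{main}) holds for every complex $A$. Part (ii) does not disprove it, since it says nothing about $\|f\|_1$. Our proof depends in an essential way on the positivity of the Poisson kernel of a real operator.

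That proof has three ingredients. First, $f\in L^1$ forces $v=e^{-t\sqrt L}f$ to obey Harnack's inequality up to an integrable error. Second, $L$ is close to an operator with constant coefficients, in the sense of homogenization, with errors satisfying a Carleson condition. Third, this yields a form of Jensen's inequality for $\log|v|$ on regions where $v$ dominates its conjugate functions. The principle that a conjugate system cannot oscillate while keeping its direction goes back to Janson \cite{J} and Uchiyama \cite{U}; compare also \cite{ADHRS}.

The paper is organized as follows. Section 2 collects known facts. Sections 3 and 4 contain the homogenization estimate and the Jensen inequality. Theorems \ref{tR}, \ref{tA} and \ref{tC} are proved in Sections 5, 6 and 7. The last two sections are independent of Sections 3--5.

\section{Notation and preliminaries}

Points of $\RR^{n+1}_+$ are written $X=(t,x)$. The symbols $\nabla$ and $\dv$ refer to $x$, and $D=(\partial_0,\dots,\partial_n)=(\partial_t,\nabla)$. We put $\bA=\operatorname{diag}(1,A)$. A \emph{solution} is a weak solution of $\partial_t^2u=Lu$, that is, of $D\cdot\bA Du=0$. The $t$-derivatives of a solution are solutions. For real $A$ we use the estimates of Caccioppoli and De Giorgi--Nash--Moser freely. We write
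\[
W_K(t,x)=(t/K,Kt)\times B(x,Kt),\qquad \cM_rh=(\cM|h|^r)^{1/r},
\]
where $\cM$ is the Hardy--Littlewood maximal operator. Note that $\cM_{1/2}$ is bounded on $L^1$. For a cube $Q$ of sidelength $l(Q)$, put $S_0(Q)=Q$ and $S_j(Q)=2^jQ\setminus2^{j-1}Q$.

\begin{lemma}\label{lknown}
Let $A$ satisfy (\ref{ell}).
\begin{enumerate}
\item[(a)] {\rm(\cite{Kato})} $\|\sqrt Lg\|_2\approx\|\nabla g\|_2$ for $g\in W^{1,2}$.
\item[(b)] {\rm(\cite{HM,HMc})} For $f\in L^2$,
\[
\|f\|_1+\|Rf\|_1\le C\|S_hf\|_1,\qquad \|S_hf\|_1\approx\|\cN_hf\|_1\approx\|\cN_Pf\|_1 .
\]
If $M>n/4$, every $f\in\HH^1_L$ is a sum $\sum c_im_i$, convergent in $L^2$ and in $\HH^1_L$, where $\sum|c_i|\le C\|S_hf\|_1$ and each $m=m_i$ satisfies, for some cube $Q$,
\begin{equation}\label{mol}
\|(l(Q)^2L)^{-k}m\|_{L^2(S_j(Q))}\le2^{-j(n/2+1)}|Q|^{-1/2},\qquad j\ge0,\ \ 0\le k\le M.
\end{equation}
\item[(c)] {\rm(\cite{A2})} If $p_L<p\le2$, $k\ge0$ is an integer, and $f$ is supported in $E$, then
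\[
\|(t^2L)^ke^{-t^2L}f\|_{L^2(F)}+\|t\nabla e^{-t^2L}f\|_{L^2(F)}\le Ct^{\frac n2-\frac np}e^{-c\dist(E,F)^2/t^2}\|f\|_p .
\]
\item[(d)] {\rm(\cite{HMM,AE})} The operators $t\sqrt Le^{-t^2L}$ are uniformly bounded on $\HH^1_L$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lgauss} {\rm(\cite{A1,AT,HMM})}
There is $\eps_1(n,\lambda,\Lambda)>0$ such that the following holds, with uniform constants, for all $A$ within $L^\infty$ distance $\eps_1$ of a real matrix satisfying (\ref{ell}). The kernels of $e^{-tL}$ and $tLe^{-tL}$ have Gaussian upper bounds, $e^{-tL}1=e^{-tL^*}1=1$, and
\begin{equation}\label{equiv}
\|S_hf\|_1\approx\|f\|_{H^1}\approx\|Rf\|_{H^1},\qquad f\in L^2 .
\end{equation}
\end{lemma}

If $A$ is real, then by Aronson's bounds \cite{Ar} and subordination $P_t=e^{-t\sqrt L}$ has a continuous kernel with
\begin{equation}\label{poisson}
p_t(x,y)\approx\frac{t}{(t+|x-y|)^{n+1}},\qquad\int p_t(x,y)\,dx=\int p_t(x,y)\,dy=1 .
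\end{equation}

\begin{lemma}\label{lRH} {\rm(\cite{IN})}
Let $0\le w\in L^q_{loc}(\Omega)$. If $(\fint_Bw^q)^{1/q}\le C(\fint_{2B}w^r)^{1/r}$ for some $r\in(0,q)$ and all balls with $2B\subset\Omega$, then the same is true for every $r>0$, with a new constant. Cubes may be used instead of balls.
\end{lemma}

Finally we fix some cutoffs. Choose balls $B_i=B(X_i,t_i/100)$, $X_i=(t_i,x_i)$, such that the balls $\frac12B_i$ cover $\RR^{n+1}_+$ and the balls $50B_i$ have bounded overlap. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Given $\ell>0$, $N\ge1$ and a positive $1$-Lipschitz function $\psi$ on $\RR^n$ such that $\{\psi\le2\ell\}$ lies in a ball of radius $N\ell$, set
\begin{equation}\label{eta}
\eta(t,x)=\zeta(\psi(x)/t)\,\zeta(t/\ell).
\end{equation}
Then $\eta$ has compact support in $\RR^{n+1}_+$ and $|D\eta|\le C/t$. Let $\cI$ be the finite set of $i$ for which $B_i$ meets $\supp\eta$. Let $\cI'$ be the set of $i\in\cI$ for which $\eta\not\equiv1$ on $10B_i$. If $i\in\cI'$, then $t\approx\psi(x)$ or $t\approx\ell$ throughout $B_i$. Hence the projections of these balls on $\RR^n$ have bounded overlap, and
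\begin{equation}\label{bdry}
\iint|D\eta|\le C\sum_{i\in\cI'}t_i^n\le C_N\ell^n .
\end{equation}

\section{Homogenization at most scales}

The next lemma borrows the monotonicity and multiscale Poincar\'e arguments of quantitative homogenization \cite{AKM}, and Tartar's method of oscillating test functions \cite{MT}. It requires no structure of $A$.

\begin{lemma}\label{lhom}
Let $A$ be real. To each cube $Q$ of a dyadic grid one can assign a number $\gamma_Q\ge0$ and a constant real matrix $A_Q$, elliptic with constants depending only on $n,\lambda,\Lambda$, so that
\begin{equation}\label{carl}
\sum_{Q\subset Q_0}\gamma_Q^2|Q|\le C|Q_0|\qquad\text{for every dyadic }Q_0,
\end{equation}
and, for $\phi\in C_0^\infty(Q)$ and $w\in W^{1,2}(Q)$ with $Lw\in L^2(Q)$,
\begin{equation}\label{weak}
\Bigl|\fint_Q\phi\,(A-A_Q)\nabla w\Bigr|\le C\gamma_Q\,l(Q)^2\|\nabla^2\phi\|_\infty\Bigl(\fint_Q|\nabla w|^2+l(Q)^2|Lw|^2\Bigr)^{1/2}.
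\end{equation}
\end{lemma}

\bp {\bf Step I.} Let $\Pi_Q$ be the orthogonal projection of $L^2(Q;\RR^n)$ onto
\[
\{\nabla z:\ z\in W^{1,2}(Q),\ \dv A^T\nabla z=0\text{ in }Q\}.
\]
Let $\Pi_k$ act as $\Pi_Q$ on each cube of sidelength $2^{-k}$, and let $E_k$ denote averaging over these cubes. The ranges of $\Pi_k$ increase with $k$. Hence, for a bounded vector field $h$, the functions $m_k=E_k|\Pi_kh|^2$ satisfy
\[
0\le m_k\le\|h\|_\infty^2,\qquad E_km_{k+1}-m_k=E_k|\Pi_{k+1}h-\Pi_kh|^2\ge0 .
\]
It follows that $E_k(m_{k+1}-m_k)^2\le E_km_{k+1}^2-m_k^2$. Summing in $k$, we get, for $l(Q_0)=2^{-k_0}$,
\begin{equation}\label{tele}
\sum_{k\ge k_0}\fint_{Q_0}\bigl(|\Pi_{k+1}h-\Pi_kh|^2+|m_{k+1}-m_k|^2\bigr)\le\|h\|_\infty^2+\|h\|_\infty^4 .
\end{equation}
Consider the matrix fields $F_k=(\Pi_kI,A^T\Pi_kI)$, where $\Pi_k$ acts on columns. Write $(S_Q,T_Q)$ for the value of $E_kF_k$ on a cube $Q$ of sidelength $2^{-k}$. For $p,q\in\RR^n$,
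\[
S_Qq\cdot p=\fint_Q\Pi_Qq\cdot\Pi_Qp,\qquad T_Qq\cdot p=\fint_Q\Pi_Qq\cdot\Pi_Q(Ap).
\]
By (\ref{tele}) and polarization, the numbers
\[
\alpha_Q^2=\fint_Q\bigl(|F_{k+1}-F_k|^2+|E_{k+1}F_{k+1}-E_kF_k|^2\bigr)
\]
satisfy $\sum_{Q\subset Q_0}\alpha_Q^2|Q|\le C|Q_0|$. Let $\alpha_{Q,j}^2$ be the mean of $\alpha_{Q'}^2$ over the dyadic cubes $Q'\subset Q$ of sidelength $2^{-j}l(Q)$, and put $\gamma_Q=\sum_{j\ge0}2^{-j}\alpha_{Q,j}$. Then $\gamma_Q^2\le2\sum_j2^{-j}\alpha_{Q,j}^2$, which gives (\ref{carl}).

\step{II} By scaling, let $l(Q)=1$. All norms are now taken on $Q$. We have
\[
\|E_jF_0-E_0F_0\|_2\le\|F_0-F_j\|_2+\|E_jF_j-E_0F_0\|_2\le2\sum_{i<j}\alpha_{Q,i}.
\]
For $g\in W^{1,2}(Q)$, Poincar\'e's inequality gives $\|E_{j+1}g-E_jg\|_2\le C2^{-j}\|\nabla g\|_2$. Therefore
\begin{equation}\label{neg}
\Bigl|\int_Qg(F_0-E_0F_0)\Bigr|=\Bigl|\sum_{j\ge0}\int_Q(E_{j+1}g-E_jg)(E_{j+1}F_0-E_0F_0)\Bigr|\le C\gamma_Q\|\nabla g\|_2 .
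\end{equation}

If $\dv A^T\nabla z=0$ in $Q$ and $z=q\cdot x$ on $\partial Q$, then $\int_Q\nabla z=q$ and $\|\nabla z\|_2\le C|q|$. Thus $|q|^2=\int_Q\Pi_Qq\cdot\nabla z\le C|q|\,\|\Pi_Qq\|_2$, and so $S_Q\ge cI$. Define $A_Q$ by $A_Q^T=T_QS_Q^{-1}$.

Given a unit vector $e$, write $\Pi_QS_Q^{-1}e=\nabla z=e+\nabla\chi$ with $\int_Q\chi=0$. Put $\Xi=A^T\nabla z-A_Q^Te$, a divergence free field. By (\ref{neg}), $\nabla\chi$ and $\Xi$ have norm at most $C\gamma_Q$ in the dual of $W^{1,2}(Q)$. Ne\v cas' inequality then gives $\|\chi\|_2\le C\gamma_Q$. Since $(A-A_Q)^Te=\Xi-A^T\nabla\chi$, integration by parts yields
\[
\int\phi\,e\cdot(A-A_Q)\nabla w=-\int(w-E_0w)\nabla\phi\cdot\Xi-\int\chi\,(\phi Lw-\nabla\phi\cdot A\nabla w).
\]
This proves (\ref{weak}).

For ellipticity, fix $\phi\ge0$ with $\int\phi=1$. As above, $\int\phi\,\Xi\cdot\nabla z=O(\gamma_Q)$ and $\int\phi\nabla z=e+O(\gamma_Q)$. Hence
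\[
A_Q^Te\cdot e\ge\int\phi\,A^T\nabla z\cdot\nabla z-C\gamma_Q\ge\lambda\Bigl|\int\phi\nabla z\Bigr|^2-C\gamma_Q\ge\lambda/2,
\]
provided $\gamma_Q\le c_0(n,\lambda,\Lambda)$. If $\gamma_Q>c_0$ we redefine $A_Q=I$, and (\ref{weak}) is trivial. \ep

\section{A Jensen inequality}

Below, $K_0$ is a large constant depending only on $n$.

\begin{proposition}\label{pJ}
Let $A$ be real, let $u$ be a real solution in $\RR^{n+1}_+$, and put $v=\partial_tu$. Let $\eta,\ell,N$ be as in (\ref{eta}). Suppose that
\begin{equation}\label{cone}
0<\Bigl(\fint_{W_{K_0}(X)}|Du|^2\Bigr)^{1/2}\le N\inf_{W_{K_0}(X)}|v|\qquad\text{for all }X\in\supp\eta .
\end{equation}
Then
\[
\iint\partial_t\eta\,\log|v|\,dx\,dt\ge-C(n,\lambda,\Lambda,N)\,\ell^n .
\]
\end{proposition}

\bp We use a small parameter $\delta>0$. Constants which depend on it are written $C_\delta$.

\step{I} \emph{Smoothing.} Let $\varphi\ge0$ be smooth and supported in the unit ball of $\RR^{n+1}$, with integral $1$. Writing $Y=(s,y)$, define
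\begin{align*}
U(X)&=\int\varphi(Y)\,u(X+\delta tY)\,dY,\\
Z(X)&=DU(X)=\int\varphi(Y)\,\bigl(v+\delta Y\cdot Du,\ \nabla u\bigr)\,dY,\\
J(X)&=\int\varphi(Y)\,\bigl[(1+\delta s)^2A\nabla u-2\delta(1+\delta s)v\,y-\delta^2(y\cdot\nabla u)\,y\bigr]\,dY,
\end{align*}
where $v$, $Du$ and $A\nabla u$ are evaluated at $X+\delta tY$. These functions are smooth. The derivative $\partial_t^2$ acts under the first integral as $((1+\delta s)\partial_t+\delta y\cdot\nabla)^2$, so $\partial_t^2U+\dv J=0$. Consequently
\begin{equation}\label{cons}
\partial_t^2Z_a+\dv\partial_aJ=0,\qquad a=0,\dots,n .
\end{equation}
An integration by parts in $Y$ gives
\[
Z_0(X)=\int\varphi\,v(X+\delta tY)\,dY-\frac1t\int\dv_Y(\varphi Y)\,[u(X+\delta tY)-u(X)]\,dY .
\]
By (\ref{cone}) and the H\"older estimates for $u$ and $v$, there is $\alpha>0$ such that $|Z_0-v|\le C\delta^\alpha|v|$ on $B_i$, $i\in\cI$. So for small $\delta$ we have on these balls
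\begin{equation}\label{crude}
\tfrac12\le Z_0/v\le2,\qquad|Z|+t|DZ|+t|DJ|\le C_\delta|v| .
\end{equation}

\step{II} \emph{Comparison with constant coefficients.} The projection of $50B_i$ on $\RR^n$ lies in a cube $Q_i$ with $l(Q_i)\approx t_i$, taken from one of $3^n$ fixed dyadic grids. Let $\gamma_i=\gamma_{Q_i}$ and $A_i=A_{Q_i}$ be given by Lemma \ref{lhom}. By (\ref{carl}),
\begin{equation}\label{carl2}
\gamma_i\le C,\qquad\sum_{i\in\cI}\gamma_i^2t_i^n\le C\ell^n .
\end{equation}

Fix $i\in\cI$. In this step and the next, we dilate and multiply $u$ by a constant so that $t_i=1$ and $v(X_i)=1$. If $K_0$ is large, then on $(\frac12,\frac32)\times Q_i$ we have $v\approx1$, and $Du$ and $Lu=\partial_tv$ are bounded in $L^2$. Applying (\ref{weak}) for each $t$, we obtain
\begin{equation}\label{w1}
\Bigl|\iint\phi\,(A-A_i)\nabla u\Bigr|\le C\gamma_i\|\phi\|_{C^2},\qquad\phi\in C_0^\infty(20B_i).
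\end{equation}
Let $\Gamma_i$ be the fundamental solution of $\partial_t^2+\dv A_i\nabla$, and let $\chi\in C_0^\infty(20B_i)$ equal $1$ on $10B_i$. Put
\[
u_i=u+\Gamma_i*\dv\bigl(\chi(A-A_i)\nabla u\bigr).
\]
Then $\partial_t^2u_i+\dv A_i\nabla u_i=0$ in $10B_i$. Since $\nabla\Gamma_i$ is locally integrable, (\ref{w1}) gives
\begin{equation}\label{w2}
\Bigl|\iint\phi\,(u-u_i)\Bigr|\le C\gamma_i\|\phi\|_{C^2},\qquad\phi\in C_0^\infty(10B_i).
\end{equation}
We measure the distribution $D^2u$ by
\[
\beta_i=\sup\bigl\{|\langle D^2u,\phi\rangle|:\ \phi\in C_0^\infty(B_i),\ \|\phi\|_{C^4}\le1\bigr\},
\]
and we let $\beta_i^*$ be the same quantity with $4B_i$ in place of $B_i$. Clearly $\beta_i^*\le C$. By (\ref{w2}) and the mean value property of $u_i$,
\begin{equation}\label{reg}
|Du_i|\le C,\qquad|D^2u_i|+|D^3u_i|\le C(\beta_i^*+\gamma_i)\qquad\text{on }2B_i .
\end{equation}

In the formulas for $Z$ and $J$, replace $Du$ by $Du_i$ and $A\nabla u$ by $A_i\nabla u_i$. By (\ref{w1}) and (\ref{w2}), this changes $Z$ and $J$ by at most $C_\delta\gamma_i$ in $C^1(B_i)$. The new expressions can be differentiated under the integral sign. Using (\ref{reg}), we find that on $B_i$
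\begin{equation}\label{approx}
|Z|\le C+C_\delta\gamma_i,\qquad|DZ-D^2u_i|+|DJ-D(A_i\nabla u_i)|\le\rho_i:=C\delta\beta_i^*+C_\delta\gamma_i .
\end{equation}
Together with (\ref{w2}), this also gives
\begin{equation}\label{beta}
\beta_i^2\le C\iint_{B_i}|DZ|^2+C\rho_i^2 .
\end{equation}

\step{III} \emph{A substitute for $\log|Du|$.} For $z=(z_0,z')\in\RR^{n+1}$ with $z_0\ne0$, put $\theta=z'/z_0$ and
\[
\Phi(z)=\log|z_0|+e^{\kappa|\theta|^2}.
\]
If $\xi=(\xi_0,\xi')$ and $\tau=\xi'-\xi_0\theta$, then
\begin{align*}
z_0^2\,\Phi''(z)\xi\cdot\xi&=-\xi_0^2+e^{\kappa|\theta|^2}\bigl(2\kappa|\tau|^2+4\kappa^2(\theta\cdot\tau)^2-4\kappa\xi_0\,\theta\cdot\tau\bigr)\\
&\ge e^{\kappa|\theta|^2}\bigl(2\kappa|\tau|^2-2\xi_0^2\bigr).
\end{align*}
Let $\mathbb S$ be the symmetric part of $\operatorname{diag}(1,A_i)$, and let $H$ be a real symmetric matrix with $\tr(\mathbb SH)=0$. We sum the last inequality over the columns $\xi$ of $H\mathbb S^{1/2}$. If all the corresponding $\tau$ vanish, the range of $H$ lies in the span of $z$. Then $H$ is a multiple of $z\otimes z$, and the trace condition forces $H=0$. By compactness, $\sum|\tau|^2\ge c|H|^2$ as long as $\theta$ stays bounded. So, given $C_0$, we can choose $\kappa$ such that
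\begin{equation}\label{alg}
\tr\bigl(\Phi''(z)H\mathbb SH\bigr)\ge|H|^2\qquad\text{whenever }|z|\le C_0,\ |z_0|\ge1/C_0 .
\end{equation}
By (\ref{crude}) and (\ref{approx}), we can fix $C_0$ so that $Z$ lies in this range on $B_i$ whenever $C_\delta\gamma_i\le1$. Both $C_0$ and $\kappa$ are independent of $\delta$.

By (\ref{cons}), with summation over $a,b=0,\dots,n$,
\begin{equation}\label{Q}
\cQ:=\partial_t^2\Phi(Z)+\dv\bigl(\Phi_a(Z)\partial_aJ\bigr)=\Phi_{ab}(Z)\bigl(\partial_tZ_a\,\partial_tZ_b+\nabla Z_b\cdot\partial_aJ\bigr).
\end{equation}
Suppose that $C_\delta\gamma_i\le1$, and put $H=D^2u_i$. By (\ref{approx}), $\cQ$ differs from $\tr(\Phi''(Z)H\mathbb SH)$ by at most $C(\rho_i|H|+\rho_i^2)$. Thus (\ref{alg}) gives
\begin{equation}\label{Qlow}
\cQ\ge c|DZ|^2-C\rho_i^2\qquad\text{on }B_i .
\end{equation}
If $C_\delta\gamma_i>1$, then (\ref{Qlow}) follows from (\ref{crude}), once we enlarge the constant $C_\delta$ in the definition of $\rho_i$.

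\step{IV} \emph{Summation.} We now undo the normalization, keeping the numbers $\beta_i,\beta_i^*,\rho_i$. Note that $\cQ$ does not change when $u$ is multiplied by a constant. Set
\[
\mathcal E=\iint t\eta\,\frac{|DZ|^2}{v^2},\qquad\mathcal B=\sum_{i\in\cI}(\beta_i^*)^2t_i^n,\qquad\mathcal R=\sum_{i\in\cI}\rho_i^2t_i^n .
\]
All three are finite. By (\ref{carl2}), $\mathcal R\le C\delta^2\mathcal B+C_\delta\ell^n$. If $i\in\cI\setminus\cI'$, a partition of unity gives $\beta_i^*\le C\sum\beta_j$, the sum being over the balls $B_j\subset10B_i$. On these balls $\eta=1$. Hence (\ref{beta}) and (\ref{bdry}) give $\mathcal B\le C(\mathcal E+\mathcal R+\ell^n)$. For small $\delta$ it follows that $\mathcal R\le C\delta^2\mathcal E+C_\delta\ell^n$. Fixing $\delta$ small enough, we deduce from (\ref{Qlow}) that
\[
\iint t\eta\,\cQ\ge c\,\mathcal E-C\mathcal R\ge-C_\delta\ell^n .
\]
On the other hand, by (\ref{Q}),
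\[
\iint t\eta\,\cQ=\iint\partial_t\eta\,\Phi(Z)-\iint t\,\Phi_a(Z)\bigl(\partial_t\eta\,\partial_tZ_a+\nabla\eta\cdot\partial_aJ\bigr).
\]
By (\ref{crude}), the last integrand is at most $C_\delta|D\eta|$ in absolute value, and $|\Phi(Z)-\log|v||\le C_\delta$. The proposition now follows from (\ref{bdry}). \ep

\section{Characterization by the Riesz transform}

Until the proof of Theorem \ref{tR} at the end of this section, $A$ is real and $f\in L^1\cap L^2$ is a real function with $Rf\in L^1$. Put
\[
v(t)=P_tf,\qquad G(t)=-RP_tf .
\]
Then $G$ is curl free, $\partial_tG=\nabla v$, and $\partial_tv+\dv AG=0$. Thus $(v,G)=Du$ for a solution $u$. Also $G(t)\to-Rf$ in $L^2$ as $t\to0$.

For $k\in\ZZ$ let $s_k=2^k$ and $v_k=v(s_k)$, so that $v_{k+1}=P_{s_k}v_k$. Define
\[
d_k=P_{s_k}|v_k|-|v_{k+1}|=2\min\bigl(P_{s_k}v_k^+,P_{s_k}v_k^-\bigr),\qquad\fd=\sum_{k\in\ZZ}P^*_{s_{k+1}}d_k .
\]
The function $\fd$ is a discrete relative of Gundy's density of the area integral \cite{Gu}. By (\ref{poisson}), $\|d_k\|_1=\|v_k\|_1-\|v_{k+1}\|_1$. Hence $\|\fd\|_1\le\|f\|_1$, and
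\begin{equation}\label{m}
\fm:=\cM_{1/2}(|f|+|Rf|+\fd)\qquad\text{satisfies}\qquad\|\fm\|_1\le C(\|f\|_1+\|Rf\|_1).
\end{equation}
By (\ref{poisson}) again, $d_k(x)\approx d_k(y)$ for $|x-y|\le s_k$, so $d_k\le C\fd$. By lower semicontinuity, $\fd\le\fm\le\cM_{1/2}\fm$ at every point.

\begin{lemma}\label{lH}
If $X,Y\in W_K(t,x)$, then $|v(Y)|\le C_K(|v(X)|+\fd(x))$.
\end{lemma}

\bp Choose $k$ with $2s_k\le t/K<4s_k$, and put $a^\pm=P_{s_k}v_k^\pm(x)$. For $(s,y)\in W_K(t,x)$, the value $v(s,y)$ is the difference of the numbers $P_{s-s_k}v_k^\pm(y)$. By (\ref{poisson}) these are comparable to $a^\pm$. Thus $|v(Y)|\le C\max a^\pm$ and $|v(X)|\ge c\max a^\pm-C\min a^\pm$. Finally, $2\min a^\pm=d_k(x)\le C\fd(x)$. \ep

Write
\[
\mu(\ell,x)=|v(\ell,x)|+\fm(x),\qquad v_\ell^*(y)=\sup_{0<t\le\ell}|v(t,y)|+\fd(y).
\]
The next lemma is an instance of Lenglart's domination argument \cite{Le}.

\begin{lemma}\label{lL}
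For $K\ge1$,
\[
\bigl|\{y\in B(x,2n\ell):\ v_\ell^*(y)>K\mu(\ell,x)\}\bigr|\le CK^{-1/(n+4)}\ell^n .
\]
\end{lemma}

\bp By Lemma \ref{lH} we may suppose that $\ell$ is a power of $2$. By scaling we may then suppose that $\ell=1$ and $\mu(1,x)=1$. Fix $m\in\NN$ and $\rho\ge1$.

Consider the Markov chain $\xi_0=x,\xi_{-1},\dots,\xi_{-m},\xi_*$, in which $\xi_{k-1}$ has conditional density $p_{s_{k-1}}(\xi_k,\cdot)$ and $\xi_*$ has conditional density $p_{s_{-m}}(\xi_{-m},\cdot)$. Then $\xi_*$ has density $p_1(x,\cdot)$. For $-m\le k\le-1$, the pair $(\xi_k,\xi_*)$ has density
\begin{equation}\label{joint}
p_{1-s_k}(x,z)\,p_{s_k}(z,y).
\end{equation}
Here the first factor is at most $C$, and it is at least $c$ if $|x-z|\le3n$. Moreover,
\begin{equation}\label{comp}
\mathbf E\bigl[\,|v_{k-1}(\xi_{k-1})|\ \big|\ \xi_k\bigr]=|v_k(\xi_k)|+d_{k-1}(\xi_k).
\end{equation}

Let $\Sigma=\sum_{-m<k\le0}d_{k-1}(\xi_k)$ and $F=\{y\in B(x,\rho):\fd(y)\le\rho^2\}$. Since $P_1(\fd^{1/2})(x)\le C\fm(x)^{1/2}\le C$, we have $\mathbf P(\xi_*\notin F)\le C/\rho$. By (\ref{joint}),
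\[
\mathbf E[\Sigma;\ \xi_*\in F]\le d_{-1}(x)+C\int_F\fd\le C\rho^{n+2}.
\]
Hence $\mathbf P(\Sigma>\rho^{n+3})\le C/\rho$.

Stop the chain as soon as $|v_k(\xi_k)|>\rho^{n+4}$, or the term $d_{k-1}(\xi_k)$ would take the partial sum of $\Sigma$ above $\rho^{n+3}$, or $k=-m$. By (\ref{comp}), the expectation of $|v_k(\xi_k)|$ at the stopping time is at most $1+\rho^{n+3}$. Therefore
\begin{equation}\label{prob}
\mathbf P\Bigl(\max_k|v_k(\xi_k)|>\rho^{n+4}\Bigr)\le C/\rho .
\end{equation}

Let $O$ be the set of $y\in B(x,2n)$ such that $\fd(y)\le\rho^2$ and $|v(t,y)|>C'\rho^{n+4}$ for some $t\in[2^{-m},1]$. If $C'$ is large, Lemma \ref{lH} gives for each $y\in O$ an integer $k\in[-m,-1]$ with $|v_k|>\rho^{n+4}$ on $B(y,s_k)$. By (\ref{joint}), the probability in (\ref{prob}) is then at least $c|O|$. So $|O|\le C/\rho$, uniformly in $m$. Also $|\{y\in B(x,2n):\fd(y)>\rho^2\}|\le C/\rho$. Letting $m\to\infty$ proves the lemma. \ep

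\begin{lemma}\label{lG}
For $K>1$ we have $\bigl(\fint_{W_K(\ell,x)}|Du|^2\bigr)^{1/2}\le C_K\,\mu(\ell,x)$.
\end{lemma}

\bp By Lemma \ref{lH} and Caccioppoli's inequality, the functions $v$ and $t\partial_tG=t\nabla v$ satisfy this bound for every $K$. Also $\mu(2K\ell,x)\le C_K\mu(\ell,x)$. So it suffices to show, for every $\ell$, that
\begin{equation}\label{slice}
\Bigl(\fint_{B(x,\ell/2)}|G(\ell)|^2\Bigr)^{1/2}\le C\mu(\ell,x).
\end{equation}
Normalize so that $\ell=1$ and $\mu(1,x)=1$, and let $B=B(x,1)$.

\step{I} For $K\ge1$ let $E$ be the closed set $\{y\in\overline B:v_1^*(y)\le K\}$. We claim that
\begin{equation}\label{onE}
\|G(1)+Rf\|_{L^2(E)}\le CK .
\end{equation}
We may assume $E\ne\emptyset$. Take $\eta$ as in (\ref{eta}), with $\ell=1$ and $\psi=\eps+\dist(\cdot,E)$. By Lemma \ref{lH}, $|v|\le CK$ on $2B_i$ for $i\in\cI$. Put
\[
w=\int_0^\infty\eta v\,dt\in W^{1,2}(\RR^n),\qquad\Psi(t)=w-P_t^*w .
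\]
Test the adjoint equation for $P_t^*w$ with $\eta v$, and then the equation for $v$ with $\eta\Psi$. This gives
\begin{equation}\label{green}
\int A\nabla w\cdot\nabla w=\iint\bA D(\eta v)\cdot D\Psi=\iint\bigl(v\,\bA D\eta\cdot D\Psi-\Psi\,\bA Dv\cdot D\eta\bigr).
\end{equation}
Let $h=|\nabla w|+\cM(\sqrt{L^*}w)$. By Lemma \ref{lknown}(a), $\|h\|_2\le C\|\nabla w\|_2$. Since $\Psi(t)=\int_0^tP_s^*\sqrt{L^*}w\,ds$, we have $|\Psi|\le Cth$. Apply Caccioppoli's inequality to $P_t^*w-c=(w-c)-\Psi$, where $c$ is a local mean of $w$, and then Poincar\'e's inequality to $w$. We obtain
\[
\Bigl(\fint_{B_i}|D\Psi|^2+t^{-2}|\Psi|^2\Bigr)^{1/2}\le C\cM_2h(y)
\]
for every $y$ in the projection of $B_i$. Only the balls with $i\in\cI'$ are needed to cover the support of the last integrand in (\ref{green}). Their projections lie in $6B$ and have bounded overlap. By Caccioppoli's inequality for $v$ and Kolmogorov's inequality,
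\[
\lambda\|\nabla w\|_2^2\le CK\int_{6B}\cM_2h\le CK\|h\|_2\le CK\|\nabla w\|_2 .
\]
So $\|\nabla w\|_2\le CK$.

Almost everywhere on $E$ we have $\nabla\psi=0$, and hence $\nabla w=\int\zeta(\eps/t)\zeta(t)\,\partial_tG\,dt$. As $\eps\to0$, this tends in $L^2$ to $Rf-\int_1^2\zeta'(t)G(t)\,dt$. Since $\|G(t)-G(1)\|_{L^2(B)}\le C$ for $1\le t\le2$, the claim (\ref{onE}) follows.

\step{II} By (\ref{onE}) and Lemma \ref{lL},
\[
|\{y\in B:\ |G(1)+Rf|>K^2\}|\le CK^{-2}+CK^{-1/(n+4)},\qquad K\ge1 .
\]
Also $\int_B|Rf|^{1/2}\le C$, because $\fm(x)\le1$. Hence $\int_B|G(1)|^r\le C$ for $r=1/(4n+16)$.

Now $G(1)=\nabla u(1)$, and $|Lu(1)|=|\partial_tv(1)|\le C$ on $B$. By the Caccioppoli and Sobolev--Poincar\'e inequalities, $1+|G(1)|$ satisfies the hypothesis of Lemma \ref{lRH} in $B$ with $q=2$. That lemma gives (\ref{slice}). \ep

\begin{proposition}\label{pP}
For every $x\in\RR^n$ we have $\cN_Pf(x)\le C\cM_{1/2}\fm(x)$.
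\end{proposition}

\bp By Lemma \ref{lH} it suffices to bound $\nu=|v(\ell,x)|$ when $\ell$ is a power of $2$. Let $Q_0\ni x$ be the dyadic cube of sidelength $\ell$. Let $\sigma=C\cM_{1/2}\fm(x)$, with $C\ge1$ so large that $|Q_0\cap\{\fm>\sigma\}|\le|Q_0|/4$. We may suppose that $0<\sigma<\infty$ and that $\nu\ge C_2\sigma$, where $C_2$ is a large constant. By Lemma \ref{lL} there is a set $E\subset Q_0$ with $|E|\ge|Q_0|/2$ on which
\[
|f|\le\fm\le\sigma,\qquad v_\ell^*\le C\nu,\qquad\lim_{t\to0}v(t,\cdot)=f .
\]

For a dyadic cube $Q\subset Q_0$ with center $x_Q$, put $X_Q=(l(Q),x_Q)$. Call $Q$ \emph{low} if $|v(X_Q)|\le C_1\sigma$. The constant $C_1$ is large, and is chosen before $C_2$. By Lemma \ref{lH}, every point of $E$ lies in a low cube, while $Q_0$ is not low. Choose finitely many maximal low cubes $Q_1,\dots,Q_m$ which meet $E$ and have total measure at least $|Q_0|/4$. Let $\mathcal T$ be the family of their strict dyadic ancestors contained in $Q_0$. Each cube of $\mathcal T$ meets $E$ and is not low. Define $\eta$ by (\ref{eta}), with
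\[
\psi(y)=\tfrac18\min_{Q\in\mathcal T}\bigl(l(Q)+\dist(y,Q)\bigr).
\]

Let $X=(t,y)\in\supp\eta$. There is $Q\in\mathcal T$ with $l(Q)\le16t$ and $\dist(y,Q)\le16t$. Passing to an ancestor, we may also assume $l(Q)\ge t/2$. Apply Lemmas \ref{lH} and \ref{lG} at a point of $Q\cap E$. Since $|v(X_Q)|>C_1\sigma$ and $C_1$ is large, we obtain
\[
|v|\approx|v(X_Q)|\le C\nu\ \text{ on }W_{K_0}(X),\qquad\Bigl(\fint_{W_{K_0}(X)}|Du|^2\Bigr)^{1/2}\le C|v(X_Q)| .
\]
Thus (\ref{cone}) holds with $N=N(n,\lambda,\Lambda)$, and $|v|\le C_3\nu$ on $\supp\eta$ for a constant $C_3$.

We have $\int\partial_t\eta\,dt=0$ for each $y$. By Lemma \ref{lH}, $|v|\approx\nu$ on the part of $\supp\eta$ where $t\ge\ell$. Proposition \ref{pJ} therefore gives
\begin{equation}\label{logs}
\iint_{t<\ell}\partial_t\eta\,\log\frac{C_3\nu}{|v|}\le C\ell^n .
\end{equation}
The integrand here is nonnegative.

Fix $j\in\{1,\dots,m\}$. A cube of $\mathcal T$ either contains $Q_j$ strictly or is disjoint from it, and the parent of $Q_j$ is in $\mathcal T$. So $l(Q_j)/32\le\psi(y)\le l(Q_j)/4$ for $y\in\frac12Q_j$. For such $y$, the function $\eta(\cdot,y)$ increases from $0$ to $1$ on $[\psi(y)/2,\psi(y)]$. On this interval $|v(t,y)|\le C\sigma$ by Lemma \ref{lH}, because $Q_j$ is low and meets $E$. Hence (\ref{logs}) implies
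\[
2^{-n-2}\,|Q_0|\,\log\frac{\nu}{C\sigma}\le C\ell^n,
\]
that is, $\nu\le C\sigma$. \ep

\noindent{\it Proof of Theorem \ref{tR}.} By Lemma \ref{lknown}(b), we need only bound $\|S_hf\|_1$ when $f\in L^2$ and $f,Rf\in L^1$.

\step{I} If $A$ is real, then $P_t$ and $R$ commute with complex conjugation, so we may take $f$ real. The bound then follows from Proposition \ref{pP}, (\ref{m}) and Lemma \ref{lknown}(b).

\step{II} Let $\|\operatorname{Im}A\|_\infty\le\eps_0\le\eps_1/2$. For complex $z$ with $|z|<\eps_1/\eps_0$, let $L_z$ be the operator with matrix $\operatorname{Re}A+iz\operatorname{Im}A$. Thus $L_0$ is real and $L_1=L$. Suppose first that $f=\sqrt Lg$, where $g\in W^{1,2}$ and $\nabla g\in H^1$.

By Lemma \ref{lknown}(a) and the resolvent formula for the square root, $z\mapsto\sqrt{L_z}\,g$ is holomorphic with values in $L^2$ (cf.\ \cite{AT}). By (\ref{equiv}), $\|\sqrt{L_z}\,g\|_1\le C\|\nabla g\|_{H^1}$. Pairing with bounded, compactly supported functions and using the Schwarz lemma, we get
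\[
\|f-\sqrt{L_0}\,g\|_1\le C\eps_0\|\nabla g\|_{H^1}.
\]
Now (\ref{equiv}) and Step I, both applied to $L_0$, give
\[
\|\nabla g\|_{H^1}\le C\bigl(\|\sqrt{L_0}\,g\|_1+\|\nabla g\|_1\bigr)\le C\bigl(\|f\|_1+\|Rf\|_1\bigr)+C\eps_0\|\nabla g\|_{H^1}.
\]
For small $\eps_0$ the last term is absorbed, and (\ref{equiv}) yields (\ref{main}) for such $f$.

\step{III} For general $f$, put $f_k=(e^{-L/k}-e^{-kL})f=\int_{1/k}^kLe^{-tL}f\,dt$. The kernel of $Le^{-tL}$ has Gaussian decay and integral zero in the first variable, so $f_k\in H^1$. By (\ref{equiv}), Step II applies to $f_k$. Clearly $\|f_k\|_1\le C\|f\|_1$.

Write $Rf=\nabla g$ with $g\in\dot W^{1,2}$. Let $Q$ be a cube of sidelength $t$, and let $g_Q$ be the mean of $g$ on $Q$. We have $Re^{-t^2L}f=\nabla e^{-t^2L}(g-g_Q)$. Because of the Gaussian bounds, Lemma \ref{lknown}(c) holds with $p=1$. Together with Poincar\'e's inequality it gives
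\[
\int_Q|Re^{-t^2L}f|\le\frac Ct\sum_{j\ge0}e^{-c4^j}\int_{2^jQ}|g-g_Q|\le C\sum_{j\ge0}e^{-c'4^j}\int_{2^jQ}|Rf| .
\]
Summing over a tiling by such cubes, we find $\|Rf_k\|_1\le C\|Rf\|_1$. Since $f_k\to f$ in $L^2$, Fatou's lemma gives $\|S_hf\|_1\le\sup_k\|S_hf_k\|_1\le C(\|f\|_1+\|Rf\|_1)$. \ep

\section{Characterization by compactly supported atoms}

From now on $A$ is an arbitrary complex matrix satisfying (\ref{ell}), and constants may also depend on $M$ and on the constants in Lemma \ref{lknown}(c).

\begin{lemma}\label{lpoly}
Let $h\in\cP_M(Q)$ and $h_k=(L^*)^kh$. Then
\[
l(Q)^{2k}\|h_k\|_{L^2(\frac12Q)}+l(Q)^{2k+1}\|\nabla h_k\|_{L^2(\frac12Q)}\le C\|h\|_{L^2(Q)},
\]
and $\bigl(\fint_{\frac12Q}|h|^{q_0}\bigr)^{1/q_0}\le C\fint_Q|h|$ for $q_0=2+2/n$. The space $\cP_M(Q)$ is closed in $L^2(Q)$.
\end{lemma}

\bp Let $l(Q)=1$, and let $\chi\in C_0^\infty(Q)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\frac12Q$. Put $x_{2k}=\|\chi^{2k}h_k\|_{L^2(Q)}$ and $x_{2k+1}=\|\chi^{2k+1}\nabla h_k\|_{L^2(Q)}$. Testing $L^*h_k=h_{k+1}$ with $\chi^{4k+2}h_k$ and with $\chi^{4k+4}h_{k+1}$ gives
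\[
x_i^2\le Cx_{i-1}(x_i+x_{i+1}),\qquad1\le i\le2M-1 .
\]
Since $x_{2M}=0$, downward induction shows that $x_i\le Cx_{i-1}$. This is the first estimate. Applied on subcubes, it implies closedness. With Sobolev's inequality and Lemma \ref{lRH}, it also implies the second estimate. \ep

\begin{lemma}\label{latom}
If $2M>n(1-1/p_L)$, then $\|S_ha\|_1\le C$ for every $(2,M)$-atom $a$.
\end{lemma}

\bp By scaling, let the cube $Q$ of $a$ have sidelength $1$. Let $T$ be the inverse of $L^*$ on $Q$ with Dirichlet boundary conditions. If $\phi$ is in the domain of $(L^*)^M$, then $\phi-T^M(L^*)^M\phi$ belongs to $\cP_M(Q)$. Therefore
\[
|\langle a,\phi\rangle|\le C\|(L^*)^M\phi\|_{L^2(Q)}.
\]
By duality, $a=L^Mb$ for some $b$ which vanishes outside $Q$ and has $\|b\|_2\le C$.

Choose $p\in(p_L,2]$ so that $\beta:=2M+n/p-n/2>n/2$. Since $\|b\|_p\le C$, Lemma \ref{lknown}(c) gives
\[
\|t^2Le^{-t^2L}a\|_{L^2(F)}\le Ct^{-\beta}e^{-c\dist(F,Q)^2/t^2}.
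\]
If $j\ge3$, $x\in S_j(Q)$ and $|x-y|<t\le2^{j-4}$, then $\dist(y,Q)\ge2^{j-3}$. By Fubini's theorem,
\[
\|S_ha\|_{L^2(S_j(Q))}^2\le C\int_0^\infty t^{-2\beta}e^{-c4^j/t^2}\,\frac{dt}t\le C2^{-2j\beta}.
\]
On $4Q$ we use the $L^2$ boundedness of $S_h$. Thus $\|S_ha\|_1\le C\sum_{j\ge0}2^{j(n/2-\beta)}\le C$. \ep

\noindent{\it Proof of Theorem \ref{tA}.} In view of Lemma \ref{latom}, only the existence of the decomposition remains. We may take $q=\infty$. The class of atoms shrinks as $M$ grows, so we may also take $M>n/4$.

\step{I} We first decompose a molecule (\ref{mol}) into $(2,M)$-atoms, in the manner of Taibleson and Weiss \cite{TW}. Let $l(Q)=1$ and $Q_j=2^jQ$. For $j\ge4$ let $\chi_j\in C_0^\infty(Q_{j-1})$ be a standard cutoff equal to $1$ on $Q_{j-2}$. Let $\pi_j$ be the orthogonal projection of $L^2(Q_j)$ onto $\cP_M(Q_j)$, and put
\[
m_j=\chi_jm-\pi_j(\chi_jm),
\]
extended by zero outside $Q_j$.

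Let $h\in\cP_M(Q_j)$ have norm $1$ in $L^2(Q_j)$. Write $h_k=(L^*)^kh$ and $b_k=L^{-k}m$. For $0\le k<M$,
\[
\langle b_k,\chi_jh_k\rangle-\langle b_{k+1},\chi_jh_{k+1}\rangle=\int\overline{h_k}\,A\nabla b_{k+1}\cdot\nabla\chi_j-\int b_{k+1}\,A\nabla\chi_j\cdot\overline{\nabla h_k}.
\]
The right side is $O(2^{-j(n/2+1)})$, by Lemma \ref{lpoly}, (\ref{mol}), and Caccioppoli's inequality for $Lb_{k+1}=b_k$. We sum in $k$ and use $h_M=0$. This shows that $\|\pi_j(\chi_jm)\|_2$, and hence $\|m-m_j\|_2$, is $O(2^{-j(n/2+1)})$.

Both $m_j$ and $m_{j+1}$ are orthogonal to $\cP_M(Q_{j+1})$. So
\[
m=m_4+\sum_{j\ge4}(m_{j+1}-m_j)
\]
is a sum of $(2,M)$-atoms with coefficients $O(2^{-j})$. It converges to $m$ in $L^2$. By Lemma \ref{latom} and Fatou's lemma, it converges to $m$ in $\HH^1_L$ too.

\step{II} Let $\omega$ be a bounded functional on $H^1_L$ with $|\omega(a)|\le1$ for all $(\infty,M)$-atoms. We claim that $|\omega(a)|\le C$ for all $(2,M)$-atoms. The argument is a good-$\lambda$ inequality of the type used in \cite{Sh}.

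Fix a cube $Q$. By Lemma \ref{latom} there is $b\in L^2(4Q)$ with $\omega(a)=\langle a,b\rangle$ for all $a\in L^2(4Q)$ orthogonal to $\cP_M(4Q)$. By the duality of $L^1$ and $L^\infty$, for every cube $Q'\subset4Q$ there is $h_{Q'}\in\cP_M(Q')$ with
\[
\fint_{Q'}|b-h_{Q'}|\le2 .
\]
Subtracting $h_{4Q}$ from $b$, we may assume that $\fint_{4Q}|b|\le2$. Let $b^*=\cM(b1_{4Q})$. For $s\ge s_0(n)$, the set $\{x\in Q:b^*>s\}$ is, up to a null set, a disjoint union of maximal dyadic subcubes $Q'\ne Q$ of $Q$. The parent of such a $Q'$ contains a point where $b^*\le s$. Hence $\fint_{4Q'}|b|\le Cs$, and $b^*\le Cs+\cM(b1_{2Q'})$ on $Q'$. By Lemma \ref{lpoly}, $\fint_{2Q'}|h_{4Q'}|^{q_0}\le Cs^{q_0}$. We split $b=h_{4Q'}+(b-h_{4Q'})$, apply the maximal theorem to each part, and sum over $Q'$. For large $K$ this gives
\[
|\{x\in Q:b^*>Ks\}|\le C\bigl(K^{-q_0}+(Ks)^{-1}\bigr)\,|\{x\in Q:b^*>s\}| .
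\]
Since $q_0>2$, we can choose $K$ and then $s_0$ so that the factor on the right is at most $K^{-2}/2$. Iteration gives $\fint_Q|b|^2\le C$, and the claim follows.

\step{III} By Steps I and II and Lemma \ref{lknown}(b), every such $\omega$ has norm at most $C$. By the Hahn--Banach theorem, each $f\in H^1_L$ is within distance $\frac12\|f\|_{H^1_L}$ of a finite sum $\sum c_ja_j$ of $(\infty,M)$-atoms with $\sum|c_j|\le C\|f\|_{H^1_L}$. Repeating this with the successive remainders gives the required series. \ep

\section{Counterexamples}

We prove Theorem \ref{tC} using the singular solution of Frehse \cite{Fr}, which was brought into this subject in \cite{HMM}. Let $n\ge3$ and $0<\alpha<(n-2)/2$. Put $s=-\alpha+i$ and $z=s(s+n-2)/(n-1)$. Then $\operatorname{Im}z>0$, so $z^{1/2}$ and $z^{-1/2}$ have positive real part. Writing $x=r\theta$ with $|\theta|=1$, we define an elliptic matrix by
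\begin{equation}\label{frehse}
A^*(x)=z^{1/2}(I-\theta\otimes\theta)+z^{-1/2}\,\theta\otimes\theta .
\end{equation}
Then
\[
L^*\bigl(y(r)\theta_1\bigr)=-z^{-1/2}\Bigl(y''+\frac{n-1}ry'-\frac{s(s+n-2)}{r^2}\,y\Bigr)\theta_1 .
\]
So there are constants $c_k\ne0$ such that the functions $h_k=c_kr^{s+2k}\theta_1$ satisfy
\begin{equation}\label{chain}
L^*h_0=0,\qquad L^*h_k=h_{k-1}\quad(k\ge1).
\end{equation}
These functions lie in $W^{1,2}_{loc}(\RR^n)$. Since a point has zero capacity, (\ref{chain}) holds on all of $\RR^n$. The second homogeneous solution $r^{2-n-s}\theta_1$ is not in $W^{1,2}$ near the origin.

We need two facts. First, if $f\in L^2$ has compact support, the decay in Lemma \ref{lknown}(c) lets us differentiate in $t$ and integrate by parts. This gives
\begin{equation}\label{poly}
\langle e^{-tL}f,h_k\rangle=\sum_{j=0}^k\frac{(-t)^j}{j!}\langle f,h_{k-j}\rangle .
\end{equation}
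Second, let $0<\beta<n/2$. On any cube $Q$ of diameter $t/2$, the Cauchy--Schwarz inequality gives $\int_Q|e^{-t^2L}f|\,|x|^{-\beta}\le Ct^{-\beta}|Q|\inf_Q\cN_hf$. Summing over a tiling, we get
\begin{equation}\label{decay}
\int|e^{-t^2L}f|\,|x|^{-\beta}\,dx\le Ct^{-\beta}\|f\|_{H^1_L},\qquad f\in\HH^1_L .
\end{equation}

\vskip 0.06in\noindent{\it Proof of (i).} Take $\alpha>2M$. Let $Q$ be a cube away from the origin, so that $A$ is smooth on $Q$. Choose $b\in C_0^\infty(Q)$ with $\langle b,h_0\rangle\ne0$. Then $a=L^Mb$ is a multiple of an $(\infty,M)$-atom. By (\ref{poly}), $\langle e^{-tL}a,h_M\rangle=\langle b,h_0\rangle$ for all $t$. If $a$ were in $\HH^1_L$, the left side would tend to zero as $t\to\infty$, by (\ref{decay}) with $\beta=\alpha-2M$. \ep

\noindent{\it Proof of (ii).} Take $\alpha>1$. Choose $g\in C_0^\infty$ with $\langle g,h_0\rangle\ne0$, and let $f=\sqrt Lg$. Then $Rf=\nabla g\in H^1$. As an improper integral in $L^2$,
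\[
e^{-L}g=\int_1^\infty2tLe^{-t^2L}g\,dt=2\int_1^\infty e^{-t^2L/2}\bigl(t\sqrt Le^{-t^2L/2}f\bigr)\,dt .
\]
Suppose that $f\in\HH^1_L$. By (\ref{decay}) and Lemma \ref{lknown}(d), the integrand is $O(t^{-\alpha})$ in $L^1(|x|^{-\alpha}dx)$, so the integral converges in that space. By (\ref{poly}), the integrand is orthogonal to $h_0$. Hence $\langle g,h_0\rangle=\langle e^{-L}g,h_0\rangle=0$, a contradiction. \ep

\noindent{\it Proof of (iii).} Put $\beta=n(1-1/p)$, so that $\beta<(n-2)/2$, and take $\alpha>\beta$. Now let $A$ be given by (\ref{frehse}) for $r<1$, and let $A=I$ for $r>1$. Fix $M>n/4$.

Continue the functions $h_k=y_k(r)\theta_1$ from the unit ball to $\RR^n$ by solving the radial equations, with $y_k$ and its flux continuous at $r=1$. Then (\ref{chain}) holds for the new operator. For $r>1$ we have $y_0=cr+c'r^{1-n}$. Here $c\ne0$, since otherwise Caccioppoli's inequality on large balls would make $h_0$ constant. For $r>1$ we also have $(r^{n+1}(y_k/r)')'=-r^ny_{k-1}$. By induction, $r^{-1-2k}y_k(r)$ has a nonzero limit as $r\to\infty$.

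For $j\in\ZZ$ let $U_j=\{2^{j-1}<r<2^j\}$. By (\ref{chain}), the functions $h_0,\dots,h_{M-1}$ are linearly independent on $U_j$. Let $a_j$ be the element of the span of the functions $h_k1_{U_j}$, $0\le k<M$, determined by
\[
\langle a_j,h_0\rangle=1,\qquad\langle a_j,h_k\rangle=0\quad(1\le k<M).
\]
For $j\le0$, homogeneity gives $\|a_j\|_2=C2^{j(\alpha-n/2)}$. As $j\to+\infty$, the functions $2^{-j(1+2k)}h_k(2^j\,\cdot)$ converge on $U_0$ to linearly independent limits. So $\|a_j\|_2\le C2^{-j(1+n/2)}$ for $j\ge0$. With $\eps=\min(1,\alpha-\beta)>0$, it follows that
\begin{equation}\label{aj}
\|a_j\|_p\le C2^{jn(1/p-1/2)}\|a_j\|_2\le C2^{-\eps|j|}.
\end{equation}

Let $Q$ be the cube centered at $0$ with sidelength $2^{j+3}$, and let $h\in\cP_M(Q)$. Projection onto the spherical harmonic $\theta_1$ commutes with $L^*$ and preserves $W^{1,2}$ on balls centered at $0$. Hence the $\theta_1$-component of $h$ on $B(0,2^{j+1})$ is a linear combination of $h_0,\dots,h_{M-1}$. Therefore $a_{j+1}-a_j$ is orthogonal to $\cP_M(Q)$. By Lemma \ref{latom}, the $L^2$ bound for $S_h$, and H\"older's inequality, a $(2,M)$-atom $a$ on $Q$ has $\|S_ha\|_p\le C|Q|^{1/p-1}$. So (\ref{aj}) gives
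\[
\|S_h(a_{j+1}-a_j)\|_p\le C2^{-\eps|j|}.
\]
Thus $f_j=a_{-j}-a_j$, $j\in\NN$, is a Cauchy sequence in $\HH^p_L$. By (\ref{aj}) it tends to zero in $L^p$.

Let $\phi=\chi(r)h_0$, where $\chi$ is smooth, equals $1$ near $0$, and vanishes for $r\ge\frac12$. Then $\langle f_j,\phi\rangle=1$ for large $j$. It remains to see that pairing with $\phi$ is continuous on $\HH^p_L$. The function $L^*\phi$ is smooth and compactly supported in $\{0<r<1\}$, so $\phi$ is in the domain of $(L^*)^M$. Hence
\[
\|(t^2L^*)^Me^{-t^2L^*}\phi\|_2\le C\min(1,t^{2M}).
\]
For $f\in\HH^p_L$ and $\tau>0$, a tiling by cubes of diameter $\tau$ and the inclusion $\ell^p\subset\ell^2$ give
\[
\Bigl(\int_\tau^{2\tau}\|t^2Le^{-t^2L}f\|_2^2\,\frac{dt}t\Bigr)^{1/2}\le C\tau^{-n(1/p-1/2)}\|S_hf\|_p .
\]
We insert these two bounds in the Calder\'on formula
\[
\langle f,\phi\rangle=C_M\int_0^\infty\bigl\langle t^2Le^{-t^2L}f,\ (t^2L^*)^Me^{-t^2L^*}\phi\bigr\rangle\,\frac{dt}t
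\]
and sum over dyadic $\tau$. Since $0<n(1/p-1/2)<2M$, we obtain $|\langle f,\phi\rangle|\le C\|S_hf\|_p$. So $f_j$ does not tend to zero in $\HH^p_L$. \ep

\begin{thebibliography}{99}

\bibitem{AKM} S.\,Armstrong, T.\,Kuusi, J.-C.\,Mourrat, {\it Quantitative stochastic homogenization and large-scale regularity}, Grundlehren Math. Wiss. 352, Springer, 2019.

\bibitem{Ar} D.G.\,Aronson, {\it Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{ADHRS} A.\,Arroyo-Rabasa, G.\,De Philippis, J.\,Hirsch, F.\,Rindler, A.\,Skorobogatova, {\it Higher integrability for measures satisfying a PDE constraint}, arXiv:2106.03077.

\bibitem{A1} P.\,Auscher, {\it Regularity theorems and heat kernel for elliptic operators}, J. London Math. Soc. 54 (1996), 284--296.

\bibitem{A2} P.\,Auscher, {\it On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\RR^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007), no. 871.

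\bibitem{AE} P.\,Auscher, M.\,Egert, {\it Boundary value problems and Hardy spaces for elliptic systems with block structure}, Progr. Math. 346, Birkh\"auser, 2023.

\bibitem{Kato} P.\,Auscher, S.\,Hofmann, M.\,Lacey, A.\,McIntosh, Ph.\,Tchamitchian, {\it The solution of the Kato square root problem for second order elliptic operators on $\RR^n$}, Ann. of Math. 156 (2002), 633--654.

\bibitem{AMM} P.\,Auscher, A.\,McIntosh, A.J.\,Morris, {\it Calder\'on reproducing formulas and applications to Hardy spaces}, Rev. Mat. Iberoam. 31 (2015), 865--900.

\bibitem{AT} P.\,Auscher, Ph.\,Tchamitchian, {\it Square root problem for divergence operators and related topics}, Ast\'erisque 249 (1998).

\bibitem{FS} C.\,Fefferman, E.M.\,Stein, {\it $H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{Fr} J.\,Frehse, {\it An irregular complex valued solution to a scalar uniformly elliptic equation}, Calc. Var. Partial Differential Equations 33 (2008), 263--266.

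\bibitem{Gu} R.F.\,Gundy, {\it The density of the area integral}, Conference on harmonic analysis in honor of Antoni Zygmund, Wadsworth, 1983, 138--149.

\bibitem{He} A.\,Hejna-{\L}y\.zwa, {\it Riesz transform characterization of Hardy spaces associated with Dunkl--Schr\"odinger operators}, arXiv:2610.00703.

\bibitem{HLMMY} S.\,Hofmann, G.\,Lu, D.\,Mitrea, M.\,Mitrea, L.\,Yan, {\it Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. 214 (2011), no. 1007.

\bibitem{HM} S.\,Hofmann, S.\,Mayboroda, {\it Hardy and BMO spaces associated to divergence form elliptic operators}, Math. Ann. 344 (2009), 37--116; arXiv:math/0611804.

\bibitem{HMc} S.\,Hofmann, S.\,Mayboroda, {\it Correction to ``Hardy and BMO spaces associated to divergence form elliptic operators''}, arXiv:0907.0129.

\bibitem{HMM} S.\,Hofmann, S.\,Mayboroda, A.\,McIntosh, {\it Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 723--800.

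\bibitem{IN} T.\,Iwaniec, C.A.\,Nolder, {\it Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\RR^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 267--282.

\bibitem{J} S.\,Janson, {\it Characterizations of $H^1$ by singular integral transforms on martingales and $\RR^n$}, Math. Scand. 41 (1977), 140--152.

\bibitem{Le} E.\,Lenglart, {\it Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B 13 (1977), 171--179.

\bibitem{MMV} G.\,Mauceri, S.\,Meda, M.\,Vallarino, {\it Atomic decomposition of Hardy type spaces on certain noncompact manifolds}, J. Geom. Anal. 22 (2012), 864--891.

\bibitem{MT} F.\,Murat, L.\,Tartar, {\it $H$-convergence}, Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, 21--43.

\bibitem{Sh} Z.\,Shen, {\it Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005), 173--197.

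\bibitem{SY} L.\,Song, L.\,Yan, {\it A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates}, Adv. Math. 287 (2016), 463--484.

\bibitem{SW} E.M.\,Stein, G.\,Weiss, {\it On the theory of harmonic functions of several variables. I}, Acta Math. 103 (1960), 25--62.

\bibitem{TW} M.\,Taibleson, G.\,Weiss, {\it The molecular characterization of certain Hardy spaces}, Ast\'erisque 77 (1980), 67--149.

\bibitem{U} A.\,Uchiyama, {\it A constructive proof of the Fefferman--Stein decomposition of $BMO(\RR^n)$}, Acta Math. 148 (1982), 215--241.

\end{thebibliography}
\end{document}
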